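\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathsf{M}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\HH}{\mathtt{H}}
\newcommand{\g}{\mathtt{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\title[Partial regularity for double phase obstacle problems]{A short proof of partial regularity for double phase obstacle problems}
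\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 49N60, 35J50}

\begin{document}

\begin{abstract}
We give a short proof of the partial $C^{1,\beta}$-regularity theorem of De Filippis, Nastasi and Pacchiano Camacho for double phase minimizers subject to a vectorial obstacle. The proof rests on one energy comparison, and uses no Euler--Lagrange system, higher integrability or harmonic approximation lemma. It also covers the borderline case $q=p+\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
This paper concerns the gradient regularity of constrained local minimizers $u\colon\Omega\to\R^N$ of the double phase energy
\begin{equation}\label{G}
\mathcal G(u,\Omega):=\int_\Omega \g(x,u,Du)\dx,\qquad
\g(x,y,z):=|z|_{x,y}^p+a(x)|z|_{x,y}^q,
\end{equation}
where $\Omega\subset\R^n$ is bounded and open, $n\ge2$, and
\[
|z|_{x,y}^2:=g_{kl}(x,y)B^{ij}(x,y)z^i_kz^j_l .
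\]
The maps take values in the closure of a set $\mm\subset\R^N$ of one of three kinds:
\begin{enumerate}
\item[\texttt{a.}] a bounded open set with $C^3$ boundary;
\item[\texttt{b.}] a region with $C^3$ boundary, compactly contained in the interior of a smooth submanifold;
\item[\texttt{c.}] a smooth compact submanifold with empty boundary.
\end{enumerate}

The model integrand $|z|^p+a(x)|z|^q$ goes back to Zhikov \cite{Z}. Its regularity theory is due to Colombo and Mingione \cite{CM1,CM2} and to Baroni, Colombo and Mingione \cite{BCM}. For bounded minimizers and $a\in C^{0,\alpha}$ the relevant condition is $q\le p+\alpha$, and the examples of \cite{ELM} show that it cannot be relaxed. For recent partial regularity results without constraints, see \cite{CZ,JO}.

\medskip
\noindent
We assume that
\begin{equation}\label{coeff}
(g_{kl}),\ (B^{ij})\ \text{are symmetric, positive definite and of class $C^1$ on }\overline\Omega\times\R^N,
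\end{equation}
that
\begin{equation}\label{pq}
0\le a\in C^{0,\alpha}(\Omega),\qquad \alpha\in(0,1],\qquad 1<p<q\le p+\alpha,
\end{equation}
and, with $[q]$ the integer part of $q$, that
\begin{equation}\label{M}
\mm\ \text{is $([q]-1)$-connected, that is, }\pi_0(\mm)=\dots=\pi_{[q]-1}(\mm)=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\mm$ be as in \texttt{a}, \texttt{b} or \texttt{c}, assume \eqref{coeff}--\eqref{M}, and let $u\in W^{1,1}_{\loc}(\Omega,\overline\mm)$ be a local minimizer of $\mathcal G$. There are an exponent $\beta\equiv\beta(n,N,p,q)\in(0,1)$ and an open set $\tilde\Omega\subset\Omega$ for which
\begin{equation}\label{stat}
Du\in C^{0,\beta}_{\loc}(\tilde\Omega,\R^{N\times n})\qquad\text{and}\qquad|\Omega\setminus\tilde\Omega|=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{main2}
Let $\mm$ be as in \texttt{a}, \texttt{b} or \texttt{c}, and assume \eqref{pq}, \eqref{M}. Conclusion \eqref{stat} also holds when $\Omega$ is a bounded open subset of a Riemannian $n$-manifold and $u\in W^{1,1}_{\loc}(\Omega,\overline\mm)$ locally minimizes $\int_\Omega(|Du|^p+a(x)|Du|^q)\dd\mathscr H^n$.
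\end{theorem}

\noindent
These statements contain the main theorem of De Filippis, Nastasi and Pacchiano Camacho \cite[Theorem 1.1]{DNP} and its companions \cite[Theorems 1.2 and 4.1]{DNP}. There it is assumed that $q<p+\alpha$, that $q<N-1$ and that $\mm$ is $[q]$-connected; the sufficiency of \eqref{M} for $2\le q<N$ is noted in \cite[Remark 1.1]{DNP}. Corollary \ref{cor} recovers the dimension bounds of \cite[Corollary 4.3]{DNP}. The further results \cite[Theorems 1.3 and 1.4]{DNP}, on higher integrability and the finer measure estimates it yields, are not needed here and are not reproved.

Sphere-valued double phase minimizers were treated earlier by C.~De Filippis and Mingione \cite{DFM}, also for $q<p+\alpha$. When $a\equiv0$, partial regularity is due to Schoen and Uhlenbeck \cite{SU}, Hardt and Lin \cite{HL}, Luckhaus \cite{L} and Fuchs \cite{F}.

\medskip
\noindent
The proof in \cite{DNP} combines the methods of \cite{F} and \cite{DFM}. It derives an Euler--Lagrange system with a measure on the contact set. It obtains higher integrability from a Caccioppoli inequality, an intrinsic Sobolev--Poincar\'e inequality and Gehring's lemma. It then compares $u$ with an unconstrained double phase minimizer, whose Morrey decay is a separate theorem. A second comparison, by harmonic approximation, treats the two phases separately.

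None of these steps occurs below. On a ball where the energy is small, we truncate $u$ near its mean value and average the result at a small scale. This gives a Lipschitz map $v$ whose oscillation and slope are so small that all coefficients, including $a$, can be frozen at once. Let $h$ minimize the frozen energy with the boundary values of $v$. Projecting $h$ onto $\overline\mm$ and joining it to $u$ across a thin shell gives a competitor for $u$. Thus, up to small errors,
\[
\text{energy of }h\ \le\ \text{energy of }v\ \le\ \text{energy of }u\ \le\ \text{energy of }h .
\]
All three inequalities are therefore almost equalities, and this transfers the decay estimates of $h$ to $u$. The only regularity theorem for minimizers that we use is that of Diening, Stroffolini and Verde \cite{DSV} for unconstrained autonomous functionals, which \cite{DNP} uses as well.

Several ingredients are borrowed. Smoothing a minimizer, comparing it with a solution of a constant coefficient problem and gluing across a shell is the scheme of \cite{SU}. Arguing by comparison maps alone in the presence of an obstacle is in the spirit of \cite{L}. Lemma \ref{proj} is a case of Federer's estimate for sets of positive reach \cite[Theorem 4.8]{Fe}. Lemma \ref{ext} is a version of the projection method of \cite[Section 6]{HL}, also used in \cite{H,DFM,DNP}. We include proofs of both lemmas. Estimating the double phase energy of an average by Jensen's inequality is familiar from the study of the Lavrentiev phenomenon \cite{Z,ELM,BCM}, and our smallness condition is essentially that of \cite{DFM}. What shortens the proof is the truncation before averaging, together with the freezing of $a$ at its supremum.

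\medskip
\noindent
Section \ref{sec2} fixes the notation and proves three lemmas. Section \ref{sec3} contains the comparison argument and the proofs of the theorems.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
Put $K:=\overline\mm$. In all three cases $K$ is a compact $C^2$ submanifold of $\R^N$, possibly with boundary. It is homotopy equivalent to its interior $\mm$, so it satisfies \eqref{M}. We use nothing else about the target. We write $\HH(x,t):=t^p+a(x)t^q$.

\begin{definition}[Constrained local minimizer]
A map $u\in W^{1,1}_{\loc}(\Omega,K)$ is a local minimizer of $\mathcal G$ if $\HH(\cdot,|Du|)\in L^1_{\loc}(\Omega)$ and $\mathcal G(u,U)\le\mathcal G(w,U)$ whenever $U\Subset\Omega$ is open and $w\in W^{1,1}_{\loc}(\Omega,K)$ agrees with $u$ outside $U$.
\end{definition}

Our assertions are local, so we replace $\Omega$ by a ball compactly contained in it. Then $g$ and $B$ are Lipschitz on $\Omega\times K$, with eigenvalues in some interval $[\ell,L]$, where $0<\ell\le1\le L$. The letter $c$ denotes constants depending only on $n,N,p,q,[a]_{0,\alpha},\ell,L,K$ and these Lipschitz bounds.

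Balls $\B_r\equiv\B_r(x_0)$ are concentric unless a centre is shown. We set
\[
A_tf(x):=\fint_{\B_t(x)}f(x')\dd x' .
\]
If $f\ge0$ and $U_t$ is the $t$-neighbourhood of $U$, Fubini's theorem gives
\begin{equation}\label{fub}
\int_UA_tf\dx\le\int_{U_t}f\dx,\qquad \int_Uf\dx\le\int_{U_t}A_tf\dx .
\end{equation}

\subsection{Properties of the frozen integrands}\label{frozen}
For a ball $\B_r\subset\Omega$ let
\[
\HH^-_{\B_r}(t):=t^p+\big(\inf_{\B_r}a\big)t^q,\qquad
\HH^+_{\B_r}(t):=t^p+\big(\sup_{\B_r}a\big)t^q .
\]
If $r\le1$, the oscillation of $a$ on $\B_r$ is at most $cr^\alpha\le cr^{q-p}$. Hence
\begin{equation}\label{pm}
\HH^+_{\B_r}(t)\le\big(1+c(rt)^{q-p}\big)\HH^-_{\B_r}(t).
\end{equation}

Given $(x_0,y_0)\in\Omega\times K$, the \emph{frozen norms} of a matrix $z\in\R^{N\times n}$ and of a vector $y\in\R^N$ are
\[
\nr z:=|z|_{x_0,y_0},\qquad \nr y:=\big(B^{ij}(x_0,y_0)y^iy^j\big)^{1/2}.
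\]
They are uniformly equivalent to the Euclidean norms. For $(x,y)\in\Omega\times K$ and $z\ne0$,
\begin{equation}\label{norms}
\max\left\{\frac{\nr z}{|z|_{x,y}},\frac{|z|_{x,y}}{\nr z}\right\}\le1+c|x-x_0|+c\nr{y-y_0}.
\end{equation}
We have $\nr z^2=\sum_k\nr{ze_k}^2$, where the $e_k$ are the columns of $g(x_0,y_0)^{1/2}$. Differentiating along these directions, we find for a Sobolev map $w$ and a Lipschitz map $\Phi$ that
\begin{equation}\label{chain}
\nr{D(\Phi\circ w)}\le(\lip\Phi)(w)\,\nr{Dw}\quad\text{a.e.},
\end{equation}
where $\lip\Phi$ is the pointwise Lipschitz constant in the frozen norm of $\R^N$.

Finally, let $\varphi(t)=t^p+a_0t^q$ with $a_0\ge0$. For matrices $\xi,\zeta$ put $\sigma:=\nr\xi+\nr\zeta$ and $W(\xi,\zeta):=\varphi(\sigma)\sigma^{-2}\nr{\xi-\zeta}^2$, with $W(0,0):=0$. Then
\begin{gather}
W(\xi,\zeta)\le c\Big[\varphi(\nr\xi)+\varphi(\nr\zeta)-2\varphi\big(\tfrac12\nr{\xi+\zeta}\big)\Big],\label{conv1}\\
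\varphi(\nr{\xi-\zeta})\le\varphi(\sigma)^{1/2}W(\xi,\zeta)^{1/2}.\label{conv2}
\end{gather}
The first inequality is the sum of the usual uniform convexity inequalities for the $p$-th and $q$-th powers of a Hilbert norm, so $c$ does not depend on $a_0$. The second holds because $\varphi(t)/t$ is increasing.

\subsection{Useful results}
Close to $K$, the constraint can be restored at almost no cost.

\begin{lemma}[Nearest point projection]\label{proj}
Equip $\R^N$ with a frozen norm or with the Euclidean norm. If $\mu\le1/c$, every point within distance $\mu$ of $K$ has a unique nearest point in $K$. The resulting projection $\Pi$ is $(1+c\mu)$-Lipschitz on the set of such points.
\end{lemma}

\begin{proof}
For $k\in K$ let $C_k$ be the cone of initial velocities of curves in $K$ issuing from $k$. Taylor's formula, in finitely many $C^2$ parametrizations of $K$ by balls and half-balls, gives $\dist(k'-k,C_k)\le c\nr{k'-k}^2$ for all $k,k'\in K$.

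Let $y,y'$ lie within distance $\mu$ of $K$, and let $k,k'$ be nearest points to them. In the scalar product of the chosen norm, $\langle y-k,\cdot\rangle\le0$ on $C_k$. Hence $\langle y-k,k'-k\rangle\le c\mu\nr{k'-k}^2$. Adding the same inequality for $y'$, we get
\[
(1-2c\mu)\nr{k-k'}^2\le\langle y-y',k-k'\rangle,
\]
which proves both claims.
\end{proof}

\noindent
Away from $K$, restoring the constraint costs a constant factor. This is the only place where \eqref{M} is used.

\begin{lemma}[Finite energy projection]\label{ext}
Let $\B\subset\Omega$ be a ball, let $S\subset\B$ be measurable, and let $w\in W^{1,1}(\B,\R^N)$ take values in $K$ outside $S$. There is $\tilde w\in W^{1,1}(\B,K)$ with $\tilde w=w$ outside $S$ and
\[
\int_S\HH(x,|D\tilde w|)\dx\le c\int_S\HH(x,|Dw|)\dx .
\]
\end{lemma}

\begin{proof}
We first construct a Borel map $P\colon\R^N\to K$ of class $W^{1,q}_{\loc}$ that equals the Euclidean projection $\Pi$ near $K$ and is constant near infinity. Tile $\R^N$ by small closed cubes. Set $P=\Pi$ on the cubes meeting $K$, and let $P$ be one fixed point of $K$ on all distant cubes. Finitely many faces $F$ remain, and we treat them in order of their dimension $j$.
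\begin{itemize}
\item If $j=0$, choose any value in $K$.
\item If $1\le j\le q$, the Lipschitz map $P|_{\partial F}$ extends continuously to a map $F\to K$ by \eqref{M}. Approximate this extension uniformly by a Lipschitz map into $\R^N$ with the same boundary values, and compose with $\Pi$.
\item If $j>q$, let $P$ be constant along the rays from the centre of $F$, with any value in $K$ at the centre. Then $\int_F|DP|^q\le c\int_0^1t^{j-1-q}\dd t\int_{\partial F}|DP|^q<\infty$.
\end{itemize}
The last case occurs only for $j\ge2$. So $P$ is locally Lipschitz off a compact polyhedron of codimension at least two. Almost every line parallel to an axis misses this polyhedron, and therefore $P\in W^{1,q}_{\loc}$.

Let $d:=\dist(\cdot,K)$. Using a cut-off function, write $P=P_1+P_2$, where $P_1$ is Lipschitz and $P_2\in W^{1,q}$ has compact support in $\{d>3\delta\}$ for some $\delta>0$. For $b$ in the unit ball $\mathbb B$ of $\R^N$ put
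\[
w_b:=w+d(w)\,b .
\]
Then $|Dw_b|\le2|Dw|$, and $P(w_b)=w$ outside $S$. If a Borel function $\psi\ge0$ vanishes on $\{d\le2\delta\}$, then for every $x$
\begin{equation}\label{aver}
\int_{\mathbb B}\psi(w_b(x))\dd b\le\delta^{-N}\int_{\R^N}\psi\dd y .
\end{equation}
Indeed, the left side is zero when $d(w(x))\le\delta$, and otherwise we change variables.

Let $P_{2,i}$ be mollifications of $P_2$. Applying \eqref{aver} to $|P_{2,i}-P_2|+|DP_{2,i}-DP_2|$ shows that $P_{2,i}(w_b)\to P_2(w_b)$ and $D[P_{2,i}(w_b)]\to DP_2(w_b)Dw_b$ in $L^1(\B\times\mathbb B)$. Thus, for almost every $b$, the map $P(w_b)$ belongs to $W^{1,1}(\B,K)$ and
\[
\HH(x,|D[P(w_b)]|)\le c\big(1+|DP_2(w_b)|^q\big)\HH(x,|Dw|).
\]
Integrate over $S\times\mathbb B$ and use \eqref{aver} with $\psi=|DP_2|^q$. It follows that $\tilde w:=P(w_b)$ has the required properties for some $b$.
\end{proof}

\noindent
The last lemma restates the estimates of \cite{DSV} in the form we need.

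\begin{lemma}[Autonomous decay estimates]\label{auto}
There is $\kappa\equiv\kappa(n,N,p,q)\in(0,1]$ with the following property. Let $\varphi(t)=t^p+a_0t^q$ with $a_0\ge0$, and let $h$ be a finite energy minimizer of $\int_{\B_s}\varphi(\nr{Dh})\dx$ among $\R^N$-valued maps with its boundary values. Then, for $0<\rr\le s$ and with $c$ independent of $a_0$,
\[
\fint_{\B_\rr}\varphi(\nr{Dh})\dx+\Big(\frac s\rr\Big)^{\kappa}\inf_{\xi\in\R^{N\times n}}\fint_{\B_\rr}\varphi(\nr{Dh-\xi})\dx\le c\fint_{\B_s}\varphi(\nr{Dh})\dx .
\]
\end{lemma}

\begin{proof}
The claim is trivial when $\rr$ is comparable to $s$. Linear changes of variables in $\R^n$ and $\R^N$, which distort balls by a bounded factor, therefore reduce it to the Euclidean norm and $\rr\le s/2$.

We have $p-1\le t\varphi''/\varphi'\le q-1$ and $t|\varphi'''|\le c(p,q)\varphi''$, so $\varphi$ satisfies the assumptions of \cite{DSV} uniformly in $a_0$. The bijection $V(z):=(\varphi'(|z|)/|z|)^{1/2}z$ satisfies $|V(\xi)-V(\zeta)|^2\approx W(\xi,\zeta)$, see \cite[Section 2]{DSV}. Choose $\xi$ so that $V(\xi)$ is the mean of $V(Dh)$ on $\B_\rr$, and put $E:=\fint_{\B_s}\varphi(|Dh|)\dx$. By \cite[Lemma 5.8 and Theorem 6.4]{DSV},
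\[
\sup_{\B_{s/2}}\varphi(|Dh|)\le cE,\qquad
\fint_{\B_\rr}|V(Dh)-V(\xi)|^2\dx\le c\Big(\frac\rr s\Big)^{2\kappa}E .
\]
In particular $\varphi(|\xi|)\le c|V(\xi)|^2\le cE$. Now apply \eqref{conv2} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Partial regularity result}\label{sec3}

\noindent
Let $u$ be as in Theorem \ref{main}. Its energy density $f:=\g(\cdot,u,Du)$ is comparable to $\HH(\cdot,|Du|)$. For $\B_r\equiv\B_r(x_0)\Subset\Omega$ we define the mean energy, the scaled energy and the excess:
\begin{gather*}
E(x_0,r):=\fint_{\B_r}f\dx,\qquad
e(x_0,r):=r+r\,(\HH^-_{\B_r})^{-1}\big(E(x_0,r)\big),\\
X(x_0,r):=\inf_{\Lambda\text{ affine}}\fint_{\B_r}\Big|\frac{u-\Lambda}{r}\Big|^p\dx .
\end{gather*}
The theorem follows from the next estimate, in which the smallness threshold is a fixed power of the ratio of the radii.

\begin{proposition}\label{decay}
Let $m:=(2n+2)\big(n+2+\frac1{q-p}\big)$. There are $c_0\ge1$ and $\tau_0\in(0,1/4)$, with the same dependence as $c$, such that if $0<\tau\le\tau_0$ and $e(x_0,r)\le\tau^m$, then
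\begin{equation}\label{dec}
E(x_0,\tau r)\le c_0E(x_0,r),\qquad X(x_0,\tau r)\le c_0\tau^\kappa E(x_0,r).
\end{equation}
\end{proposition}

\begin{proof}
We take $\tau_0$ as small as needed; no constant $c$ depends on $\tau$. Put
\[
\lambda:=\tau^{2n+2},\qquad \mu:=\lambda^{1+\frac1{q-p}},\qquad \eps:=\lambda r,\qquad I:=\int_{\B_r}f\dx .
\]
Here $\lambda$ is the relative error we allow, $\mu$ is the truncation level and $\eps$ is the averaging scale. The hypothesis reads $e(x_0,r)\le\lambda^{n+1}\mu$. In particular $r\le\mu\le\lambda$.

Let $y_0\in K$ be a point closest to the mean value $(u)_{\B_r}$, and freeze the norms at $(x_0,y_0)$. Since $u$ takes values in $K$, we have $|u-y_0|\le2|u-(u)_{\B_r}|$. The inequalities of Poincar\'e and Jensen give
\[
\fint_{\B_r}\nr{u-y_0}\dx\le cr\fint_{\B_r}|Du|\dx\le c\,e(x_0,r)\le c\lambda^{n+1}\mu .
\]
Therefore the ellipsoid $Q:=\{y:\nr{y-y_0}\le\mu\}$ satisfies
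\begin{equation}\label{bad}
|\{x\in\B_r:u(x)\notin Q\}|\le c\lambda^{n+1}|\B_r|\le\tfrac12|\B_\eps| .
\end{equation}

\smallskip\noindent
\textbf{Step 1:} truncation and averaging.\\
Let $T$ be the radial retraction of $\R^N$ onto $Q$ with centre $y_0$, and define
\[
v:=A_\eps(T\circ u)\colon\B_{r-\eps}\to Q .
\]
We claim that, almost everywhere in $\B_{r-\eps}$ and for a fixed constant $c_1$,
\begin{gather}
\HH^+_{\B_r}(\nr{Dv})\le(1+c_1\lambda)A_\eps f,\label{v1}\\
\HH\Big(x,\frac{|u-v|}{\eps}\Big)\le c\int_0^1A_{t\eps}f\dd t .\label{v2}
\end{gather}

We have $(\lip T)(y)\le\min\{1,\mu/\nr{y-y_0}\}$. This contraction compensates for the error made in freezing the coefficients where $u$ is far from $y_0$. Indeed, by \eqref{norms} and \eqref{chain},
\begin{align*}
\nr{D(T\circ u)}&\le\min\Big\{1,\frac{\mu}{\nr{u-y_0}}\Big\}\big(1+cr+c\nr{u-y_0}\big)|Du|_{x,u}\\
&\le(1+c\lambda)|Du|_{x,u}.
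\end{align*}
Jensen's inequality now gives $\HH^-_{\B_r}(\nr{Dv})\le(1+c\lambda)A_\eps f$. Since $v$ is an average of a $Q$-valued map, $\nr{Dv}\le c\mu/\eps$. Hence $(r\nr{Dv})^{q-p}\le c(\mu/\lambda)^{q-p}=c\lambda$, and \eqref{v1} follows from \eqref{pm}.

Next, $\nr{u(x)-T(u(x))}\le\nr{u(x)-u(x')}$ whenever $u(x')\in Q$. By \eqref{bad}, such points $x'$ fill at least half of $\B_\eps(x)$. As $T$ is $1$-Lipschitz, for almost every $x$ we get
\[
\nr{u(x)-v(x)}\le3\fint_{\B_\eps(x)}\nr{u(x)-u(x')}\dd x'\le c\eps\int_0^1A_{t\eps}|Du|(x)\dd t ,
\]
the last inequality by integration along segments. Since $|u-v|\le c$, inequality \eqref{pm} on $\B_\eps(x)$ bounds the left side of \eqref{v2} by $c\,\HH^-_{\B_\eps(x)}(|u(x)-v(x)|/\eps)$. Jensen's inequality for $\HH^-_{\B_\eps(x)}$ then gives \eqref{v2}.

\smallskip\noindent
\textbf{Step 2:} the competitor.\\
There are at least $1/(12\lambda)$ disjoint shells $\B_{s+2\eps}\setminus\B_{s-\eps}$ with $r/2\le s\le3r/4$. Fix one for which
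\begin{equation}\label{shell}
\int_{\B_{s+2\eps}\setminus\B_{s-\eps}}f\dx\le12\lambda I .
\end{equation}
Put
\[
\varphi:=\HH^+_{\B_r},\qquad J(w):=\int_{\B_s}\varphi(\nr{Dw})\dx .
\]
By \eqref{v1} and \eqref{fub}, $J(v)\le cI$. Let $h$ minimize $J$ in $v+W^{1,p}_0(\B_s,\R^N)$. The map $T\circ h$ lies in the same class and has no greater energy, so we may assume that $h$ takes values in $Q$. We extend $h$ by $v$ to $\B_{r-\eps}$.

Let $\Pi$ be the projection of Lemma \ref{proj} for the frozen norm. It is defined on $Q$, and $\nr{\Pi(h)-y_0}\le2\mu$. By \eqref{norms}, \eqref{chain} and $a\le\sup_{\B_r}a$,
\begin{equation}\label{inside}
\mathcal G(\Pi(h),\B_s)\le(1+c\lambda)J(h)\le J(h)+c\lambda I .
\end{equation}
Take a cut-off function $0\le\eta\le1$ with $\eta=1$ on $\B_s$, $\eta=0$ outside $\B_{s+\eps}$ and $|D\eta|\le1/\eps$. The map
\[
w:=u+\eta\,(\Pi(h)-u)
\]
takes values in $K$ outside $S:=\B_{s+\eps}\setminus\B_s$. On $S$ we have $h=v$, and $\nr{\Pi(v)-u}\le2\nr{v-u}$ because $u\in K$. Hence $|Dw|\le c(|Du|+|Dv|+|u-v|/\eps)$ on $S$. By \eqref{v1}, \eqref{v2}, \eqref{fub} and \eqref{shell},
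\[
\int_S\HH(x,|Dw|)\dx\le c\lambda I .
\]
Lemma \ref{ext} gives a $K$-valued map $\tilde w$, equal to $\Pi(h)$ on $\B_s$ and to $u$ outside $\B_{s+\eps}$, with $\mathcal G(\tilde w,S)\le c\lambda I$. From \eqref{fub}, the minimality of $u$ and \eqref{inside} we obtain
\[
\int_{\B_s}A_\eps f\dx\le\mathcal G(u,\B_{s+\eps})\le\mathcal G(\tilde w,\B_{s+\eps})\le J(h)+c\lambda I .
\]
Together with \eqref{v1}, this gives the chain described in the introduction:
\begin{equation}\label{loop}
J(h)\le J(v)\le(1+c_1\lambda)\int_{\B_s}A_\eps f\dx\le J(h)+c\lambda I .
\end{equation}

\smallskip\noindent
\textbf{Step 3:} decay of the energy and of the excess.\\
Since $J(\frac{v+h}2)\ge J(h)$, inequalities \eqref{conv1} and \eqref{loop} give $\int_{\B_s}W(Dv,Dh)\dx\le c\lambda I$. By \eqref{conv2} and the Cauchy--Schwarz inequality,
\[
\int_{\B_s}\varphi(\nr{Dv-Dh})\dx\le c\lambda^{1/2}I=c\tau^{n+1}I .
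\]
Let $\rr:=\tau r$, so that $\eps\le\rr\le s/2$. The last estimate and Lemma \ref{auto} yield
\begin{equation}\label{vdec}
\int_{\B_{2\rr}}\varphi(\nr{Dv})\dx\le c\tau^nI,\qquad
\inf_\xi\int_{\B_\rr}|Dv-\xi|^p\dx\le c\tau^{n+\kappa}I .
\end{equation}

It remains to pass from $v$ to $u$. The function $(1+c_1\lambda)A_\eps f-\varphi(\nr{Dv})$ is nonnegative by \eqref{v1}, and its integral over $\B_s$ is at most $c\lambda I$ by \eqref{loop}. The same bound then holds over $\B_{2\rr}$. With \eqref{fub} and \eqref{vdec}, this gives
\[
\int_{\B_\rr}f\dx\le\int_{\B_{2\rr}}A_\eps f\dx\le\int_{\B_{2\rr}}\varphi(\nr{Dv})\dx+c\lambda I\le c\tau^nI ,
\]
which is the first inequality in \eqref{dec}.

Finally, $\int_{\B_\rr}|u-v|^p\dx\le c\eps^pI$ by \eqref{v2} and \eqref{fub}. Poincar\'e's inequality for the maps $x\mapsto v(x)-\xi x$, together with \eqref{vdec}, gives
\[
\inf_{\Lambda\text{ affine}}\int_{\B_\rr}\Big|\frac{u-\Lambda}{\rr}\Big|^p\dx\le c\Big(\frac\lambda\tau\Big)^pI+c\tau^{n+\kappa}I\le c\tau^{n+\kappa}I .
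\]
This is the second inequality in \eqref{dec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta\in(0,\tau_0]$ so small that $c_0\le\theta^{-\kappa/(4m)}$. In particular $c_0\theta\le\theta^{1/2}$. Define
\begin{equation}\label{reg}
\tilde\Omega:=\{x\in\Omega:\ e(x,r)<\theta^m\text{ for some }\B_r(x)\Subset\Omega\}.
\end{equation}
This set is open, because $e(\cdot,r)$ is continuous. It contains every Lebesgue point of $f$, because $e(x,r)\le r+rE(x,r)^{1/p}$. Thus $|\Omega\setminus\tilde\Omega|=0$.

Suppose that $e(x,r)\le\theta^m$. Proposition \ref{decay} gives $E(x,\theta r)\le c_0E(x,r)$. Since $\HH^-_{\B_{\theta r}(x)}(c_0t)\ge c_0\HH^-_{\B_r(x)}(t)$, it follows that $e(x,\theta r)\le c_0\theta\,e(x,r)$. By induction,
\[
e(x,\theta^jr)\le\theta^{m+j/2},\qquad E(x,\theta^jr)\le\theta^{-j\kappa/(4m)}E(x,r)\qquad(j\ge0).
\]
The first bound allows us to apply Proposition \ref{decay} on $\B_{\theta^jr}(x)$ with the smaller ratio $\tau_j:=\theta^{1+j/(2m)}$. At the radii $\rr_j:=\tau_j\theta^jr$ we find
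\[
X(x,\rr_j)\le c_0\theta^{j\kappa/(4m)}E(x,r)=c_0\Big(\frac{\rr_j}{\theta r}\Big)^{p\beta}E(x,r),
\qquad \beta:=\frac{\kappa}{p(4m+2)} .
\]
The radii $\rr_j$ form a geometric sequence starting at $\theta r$. Hence
\[
X(x,\rr)\le c\,(\rr/r)^{p\beta}E(x,r)\qquad\text{for all }\rr\le\theta r .
\]
Each point of $\tilde\Omega$ has a neighbourhood on which this holds with one value of $r$ and with $E(\cdot,r)$ bounded. By Campanato's theorem \cite{C}, a locally uniform bound $X(x,\rr)\le C\rr^{p\beta}$ with $0<\beta<1$ implies $u\in C^{1,\beta}_{\loc}$. This proves \eqref{stat}, and $\beta$ depends only on $n,N,p,q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In a relatively compact chart with metric tensor $\gamma$, the functional has the form \eqref{G} with $g=(\det\gamma)^{1/p}\gamma^{-1}$, with $B$ the identity, and with $a$ replaced by $(\det\gamma)^{(p-q)/(2p)}a$. Apply Theorem \ref{main} in countably many such charts.
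\end{proof}

\noindent
The description \eqref{reg} also bounds the size of the singular set $\tilde\Sigma:=\Omega\setminus\tilde\Omega$.

\begin{corollary}\label{cor}
In Theorems \ref{main} and \ref{main2},
\[
\mathscr H^{n-p}(\tilde\Sigma)=0\quad\text{if }p<n,\qquad
\mathscr H^{n-q}(\tilde\Sigma\cap\{a>0\})=0\quad\text{if }q<n .
\]
The first set is empty if $p\ge n$, and the second is empty if $q\ge n$.
\end{corollary}

\begin{proof}
If $x\in\tilde\Sigma$, then $e(x,r)\ge\theta^m$ for all small $r$. Hence
\[
\liminf_{r\to0}r^{t-n}\int_{\B_r(x)}f(x')\dd x'>0
\]
for $t=p$, and also for $t=q$ when $a(x)>0$. As $f\in L^1_{\loc}(\Omega)$, this is impossible if $t\ge n$. If $t<n$, it can happen only on an $\mathscr H^{n-t}$-null set \cite[Section 2.4.3]{EG}.
\end{proof}

\end{document}
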